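\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\CF}{CF}

\title{Characterizing Inductively Pierced Codes\\ with the Polar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Curry, Jeffs, Youngs, and Zhao: a code is inductively pierced exactly when its canonical form is quadratic and its general relationship graph is chordal.
The proof passes to a graph with two vertices for each neuron, where finding a piercing amounts to finding a simplicial vertex outside a given clique.
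\end{abstract}

\section{Introduction}

Sets $U_1,\ldots,U_n\subseteq\R^d$ label each point $p$ by the subset $\{i\mid p\in U_i\}$ of $[n]=\{1,\ldots,n\}$.
The labels that occur form a \emph{code}, that is, a family $\C\subseteq 2^{[n]}$.
Its members are \emph{codewords}, and the elements of $[n]$ are \emph{neurons}.
Curto, Itskov, Veliz-Cuba, and Youngs \cite{civy} developed algebraic tools for reading the geometry of the sets from the code.
Gross, Obatake, and Youngs \cite{goy} applied these tools to inductively pierced codes, a class originating in the drawing of Euler diagrams.
Curry, Jeffs, Youngs, and Zhao \cite{cjyz} then settled a conjecture of \cite{goy} by characterizing this class.
The purpose of this note is to simplify the proof of their characterization, Theorem~\ref{thm:main} below.
We begin with the terminology of \cite{cjyz}.

\paragraph{Inductively Pierced Codes.}
For $\sigma\subseteq\tau\subseteq[n]$, we call $[\sigma,\tau]=\{\gamma\mid\sigma\subseteq\gamma\subseteq\tau\}$ an \emph{interval} of \emph{rank} $|\tau\setminus\sigma|$.
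When $2^{[n]}$ is identified with $\{0,1\}^n$, the intervals are the products of $n$ nonempty subsets of $\{0,1\}$.
The \emph{deletion} $\C\setminus i=\{c\setminus\{i\}\mid c\in\C\}$ is regarded as a code on the neurons other than $i$.

\begin{definition}\label{def:piercing}
A neuron $i$ is a \emph{$k$-piercing} of $\C$ if
\[
\C=(\C\setminus i)\cup[\sigma\cup\{i\},\tau\cup\{i\}]
\]
for some interval $[\sigma,\tau]\subseteq\C\setminus i$ of rank $k$.
The \emph{$k$-inductively pierced} codes are defined recursively: $\{\emptyset\}$ is one, and so is any code $\C$ having a $k'$-piercing $i$, with $k'\le k$, for which $\C\setminus i$ is one.
We say \emph{inductively pierced} when this holds for some $k\ge0$.
\end{definition}

\paragraph{The Neural Ideal.}
The \emph{literals} of neuron $i$ are the polynomials $x_i$ and $1-x_i$ in $\F_2[x_1,\ldots,x_n]$, and we call these two \emph{opposite}.
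A \emph{pseudo-monomial} is a product of literals of distinct neurons.
Polynomials are evaluated at subsets of $[n]$ through the identification with $\{0,1\}^n$.
The \emph{neural ideal} of $\C$ is
\[
J_\C=\langle\rho_\sigma\mid\sigma\notin\C\rangle,
\qquad\text{where}\qquad
\rho_\sigma=\prod_{i\in\sigma}x_i\prod_{j\notin\sigma}(1-x_j).
\]
Its \emph{canonical form} $\CF(J_\C)$ consists of the pseudo-monomials in $J_\C$ that are minimal under divisibility.

A pseudo-monomial $f$ belongs to $J_\C$ if and only if it vanishes on $\C$.
Indeed, the generators of $J_\C$ vanish on $\C$, and multiplying $f$ by $x_j+(1-x_j)$ for each absent variable shows that $f=\sum_{f(\sigma)=1}\rho_\sigma$.

\paragraph{Conventions.}
All codes are subject to the standing assumptions of \cite{cjyz}, each of which is preserved by deletion.
\begin{itemize}
\item[(1)] The empty set is a codeword.
\item[(2)] Each neuron belongs to at least one codeword.
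\item[(3)] For any two neurons, some codeword contains exactly one of them.
\end{itemize}

\paragraph{The Characterization.}
A code is \emph{degree two} if its canonical form contains only quadratic polynomials.
The \emph{general relationship graph} $G(\C)$ of such a code has the neurons as its vertices, with distinct $i$ and $j$ adjacent unless some element of $\CF(J_\C)$ involves both $x_i$ and $x_j$.

A vertex of a graph is \emph{simplicial} if its neighbors form a clique.
A graph is \emph{chordal} if its vertices can be ordered so that the earlier neighbors of each vertex form a clique.
This property passes to induced subgraphs.
It also rules out \emph{holes}, meaning induced cycles of length at least four, since the last vertex of a hole would have two nonadjacent earlier neighbors.

\begin{restatable}[Curry, Jeffs, Youngs, and Zhao]{theorem}{mainthm}\label{thm:main}
For every $k\ge0$, a code $\C\subseteq2^{[n]}$ is $k$-inductively pierced if and only if it is degree two and $G(\C)$ is a chordal graph whose cliques have at most $k+1$ vertices.
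\end{restatable}

Thus the inductively pierced codes are the degree two codes with chordal graph, and for $n\ge1$ the least possible $k$ is one less than the size of a largest clique.
This is the form in which the theorem appears in \cite{cjyz}.

\paragraph{The Polar Graph.}
The difficulty in Theorem~\ref{thm:main} is that a simplicial vertex of $G(\C)$ need not be a piercing.
The proof in \cite{cjyz} therefore introduces a partial order on the neurons, relates it to neighborhoods in $G(\C)$, and finds a vertex that is both simplicial and minimal.
Two case analyses, one computing the canonical form after a piercing and one testing its elements on an interval, identify such vertices with piercings.
We avoid the partial order and both computations by changing the graph.

\begin{definition}
A set $c\subseteq[n]$ \emph{satisfies} a literal $a$ if $a(c)=1$.
Two literals \emph{meet} if some codeword of $\C$ satisfies both.
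The \emph{polar graph} $H(\C)$ has the $2n$ literals as its vertices, and two distinct literals are adjacent when they meet or are opposite.
\end{definition}

\begin{restatable}{proposition}{holeprop}\label{prop:hole}
Let $\C$ be degree two. If $H(\C)$ has a hole, then so does $G(\C)$.
\end{restatable}

\begin{restatable}{proposition}{simplicialprop}\label{prop:simplicial}
Let $\C$ be degree two. If $x_i$ is simplicial in $H(\C)$, then $i$ is a piercing of $\C$.
\end{restatable}

The literals $1-x_1,\ldots,1-x_n$ form a clique of $H(\C)$, because the empty codeword satisfies them all.
When there are no holes, a classical lemma of Dirac \cite{dirac} supplies a simplicial vertex outside this clique, and hence a piercing.

\begin{example}
Let $\C=\{\emptyset,\{1\},\{1,2\}\}$, so that $\CF(J_\C)=\{x_2(1-x_1)\}$.
The graph $G(\C)$ has no edges, and both neurons are simplicial in it, although only $2$ is a piercing.
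The polar graph is $K_4$ without the edge between $x_2$ and $1-x_1$.
Here $x_2$ is simplicial and $x_1$ is not.
\end{example}

The idea of using two vertices per neuron comes from the polarization of G\"unt\"urk\"un, Jeffries, and Sun \cite{gjs}: $H(\C)$ is the $1$-skeleton of the Stanley--Reisner complex of their polarized neural ideal.
Itskov, Kunin, and Rosen \cite{ikr} studied a closely related polar complex, which Lienkaemper \cite{lienkaemper} showed to be shellable for inductively pierced codes.
The closest work is that of Geller, R.G., Seceleanu, and Youngs \cite{grsy}, who use Theorem~\ref{thm:main} to prove that a degree two code is inductively pierced exactly when its polarized ideal has regularity two.
The statement of Proposition~\ref{prop:hole} can also be deduced from their regular sequence argument together with Fr\"oberg's theorem \cite{froberg}.
Our contribution is to prove it directly and to combine it with Proposition~\ref{prop:simplicial} to obtain Theorem~\ref{thm:main} itself.
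From \cite{cjyz} we retain the induction on neurons and the use of Dirac's lemma.

\section{Proving the Characterization}\label{sec:proof}

We first express the definitions in terms of codewords.
The condition in part (a) below is a Helly property, familiar from the theory of median graphs \cite{ms}.

\begin{lemma}\label{lem:dictionary}
Let $\C\subseteq2^{[n]}$ be a code.
\begin{itemize}
\item[(a)] $\C$ is degree two if and only if every set of pairwise meeting literals is satisfied by a single codeword.
\item[(b)] If $\C$ is degree two, then $ij$ is an edge of $G(\C)$ if and only if $(x_i,x_j)$ takes all four values on $\C$. Moreover, each $\C\setminus i$ is degree two, with graph $G(\C)-i$.
\item[(c)] A neuron $i$ is a $k$-piercing if and only if there is an interval $Q=[\sigma,\tau\cup\{i\}]$, with $\sigma\subseteq\tau\subseteq[n]\setminus\{i\}$ and $|\tau\setminus\sigma|=k$, such that
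\begin{equation}\tag{$\ast$}\label{eq:Q}
\{c\in\C\mid i\in c\}\subseteq Q\subseteq\C.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Being degree two means that every pseudo-monomial vanishing on $\C$ has two factors that do not meet, and (a) is the contrapositive.
In that case $\CF(J_\C)$ consists of all quadratic pseudo-monomials vanishing on $\C$, which gives the description of the edges.
The rest of (b) follows because deleting $i$ does not affect which sets of literals of other neurons are satisfied by a codeword.
For (c), Definition~\ref{def:piercing} clearly implies \eqref{eq:Q}.
Conversely, \eqref{eq:Q} shows that the codewords containing $i$ form the interval $[\sigma\cup\{i\},\tau\cup\{i\}]$, and that $[\sigma,\tau]\subseteq\C\setminus i\subseteq\C$.
\end{proof}

The next lemma gives the easier direction of the theorem.
It is known from \cite{goy,cjyz}, where it is derived by computing the canonical form.

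\begin{lemma}\label{lem:forward}
Suppose that $i$ is a $k$-piercing of $\C$ and that $\C\setminus i$ is degree two.
Then $\C$ is degree two, and $i$ is a simplicial vertex of $G(\C)$ with exactly $k$ neighbors.
\end{lemma}

\begin{proof}
Take $Q=[\sigma,\tau\cup\{i\}]$ as in \eqref{eq:Q}, and let $L$ be a set of pairwise meeting literals.
If $x_i\notin L$, then Lemma~\ref{lem:dictionary}(a) gives a codeword of $\C\setminus i\subseteq\C$ satisfying $L\setminus\{1-x_i\}$, and this codeword also satisfies $1-x_i$.
If $x_i\in L$, then each literal in $L$ is satisfied somewhere in $Q$.
These literals belong to distinct neurons and $Q$ is a product, so one member of $Q$ satisfies them all.
Hence $\C$ is degree two.

Since $Q\subseteq\C$, the set $(\tau\setminus\sigma)\cup\{i\}$ is a clique of $G(\C)$.
For $j$ outside this set, $x_j$ is constant on the codewords containing $i$, so $j$ is not adjacent to $i$.
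\end{proof}

We now turn to the two propositions about the polar graph.

\holeprop*
\begin{proof}
Let $a_1,\ldots,a_m$ be a hole in $H(\C)$, with indices modulo $m$.
Nonconsecutive literals in it neither meet nor are opposite.

Consecutive literals cannot be opposite either.
Suppose, say, that $a_2=1-a_1$.
As $\{0,1\}$-valued functions on $\C$, we then have
\[
a_3\le 1-a_1=a_2\le 1-a_4.
\]
So the adjacent literals $a_3$ and $a_4$ do not meet, and must be opposite.
The display now forces $a_2=a_3$ on $\C$.
But distinct literals differ somewhere on $\C$, by conventions (1) and (3).

Thus the $a_t$ belong to $m$ distinct neurons, and for each $t$ some codeword $c_t$ satisfies both $a_t$ and $a_{t+1}$.
Since literals two steps apart do not meet, the values of $(a_1,a_2)$ at $c_0,c_1,c_2,c_3$ are
\[
(1,0),\quad(1,1),\quad(0,1),\quad(0,0).
\]
By Lemma~\ref{lem:dictionary}(b), the neurons of $a_1$ and $a_2$ are adjacent in $G(\C)$, and the same holds for every consecutive pair.
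Nonconsecutive literals do not meet, so their neurons are nonadjacent.
The $m$ neurons therefore form a hole.
\end{proof}

\simplicialprop*
\begin{proof}
Let $M$ be the clique formed by $x_i$ and its neighbors, and put
\[
Q=\{c\subseteq[n]\mid\text{every literal satisfied by $c$ lies in $M$}\}.
\]
Every codeword containing $i$ lies in $Q$, since the literals it satisfies all meet $x_i$.
In particular, $Q$ is nonempty by convention (2).
Membership in $Q$ restricts each coordinate separately, and leaves coordinate $i$ free because $x_i,1-x_i\in M$.
Hence $Q=[\sigma,\tau\cup\{i\}]$ for some $\sigma\subseteq\tau\subseteq[n]\setminus\{i\}$.

If $c\in Q$, the $n$ literals satisfied by $c$ are pairwise adjacent and no two are opposite, so they meet pairwise.
By Lemma~\ref{lem:dictionary}(a) a codeword satisfies them all, and this codeword can only be $c$.
Thus $Q\subseteq\C$, and \eqref{eq:Q} holds.
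\end{proof}

The last ingredient is Dirac's lemma \cite{dirac}, in the following well-known form.
We include a standard proof for completeness.

\begin{lemma}\label{lem:dirac}
Let $H$ be a finite graph without holes, and let $K$ be a clique, possibly empty, that does not contain every vertex.
Then $H$ has a simplicial vertex outside $K$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the claim being clear for complete graphs.
If $H$ is not complete, choose a vertex $u$ that is not adjacent to all the others, taking $u\in K$ if possible.
Whether or not this is possible, $K$ lies in the set $N[u]$ consisting of $u$ and its neighbors.
Let $A$ be a component of $H-N[u]$, and let $S$ be the set of vertices outside $A$ with a neighbor in $A$.
Every vertex of $S$ is adjacent to $u$.
If two of them were nonadjacent, a shortest path between them through $A$ would form a hole with $u$.
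So $S$ is a clique.
The subgraph induced on $A\cup S$ omits $u$, and by induction it has a simplicial vertex in $A$.
This vertex lies outside $K$ and has no further neighbors in $H$.
\end{proof}

\mainthm*
\begin{proof}
We use induction on $n$.
For $n=0$ both conditions hold.
Let $n\ge1$, so that $\C\ne\{\emptyset\}$.

Suppose that $\C$ is $k$-inductively pierced, and choose a $k'$-piercing $i$ with $k'\le k$ and $\C\setminus i$ also $k$-inductively pierced.
By induction, $\C\setminus i$ is degree two and its graph is chordal with cliques of size at most $k+1$.
By Lemmas~\ref{lem:forward} and~\ref{lem:dictionary}(b), $\C$ is degree two and $G(\C)$ arises from $G(\C\setminus i)$ by adding a simplicial vertex with $k'$ neighbors.
This preserves chordality and the bound on cliques.

Conversely, suppose that $\C$ is degree two and $G(\C)$ is chordal with cliques of size at most $k+1$.
By Proposition~\ref{prop:hole}, $H(\C)$ has no holes.
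Since $\emptyset\in\C$, the literals $1-x_1,\ldots,1-x_n$ form a clique, so Lemma~\ref{lem:dirac} shows that some $x_i$ is simplicial.
By Proposition~\ref{prop:simplicial}, $i$ is a $k'$-piercing for some $k'$.
The code $\C\setminus i$ is degree two with graph $G(\C)-i$, so it is $k$-inductively pierced by induction.
Finally, Lemma~\ref{lem:forward} gives a clique of size $k'+1$ in $G(\C)$, whence $k'\le k$.
\end{proof}

\section{Finding Piercings and Concluding Remarks}

The proof also recovers the fact, established in \cite{cjyz}, that piercings can be removed greedily.
Given a degree two code, look for a simplicial vertex of the form $x_i$ in $H(\C)$, delete $x_i$ and $1-x_i$ to obtain $H(\C\setminus i)$, and repeat.
Every step removes a piercing, by Proposition~\ref{prop:simplicial}.
If $G(\C)$ is chordal, then so is each of its induced subgraphs, and the proof of Theorem~\ref{thm:main} provides a next step as long as any neuron remains.
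The procedure therefore exhausts the neurons exactly when $\C$ is inductively pierced, regardless of the choices made.

Convention (3) entered only once, to exclude opposite literals from a hole, and it cannot be dropped.
The code $\{\emptyset,\{1,2\}\}$ has a quadratic canonical form and an edgeless general relationship graph, but it has no piercing.
The polar graph detects this failure, since it is the four-cycle $x_1,\,x_2,\,1-x_2,\,1-x_1$.

The paper \cite{cjyz} goes on to determine the least dimension in which an inductively pierced code has a well-formed realization by open balls.
That is a separate, geometric theorem, which we have not revisited here.

\end{document}
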